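\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\ini}{{\rm in}\,}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
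\newcommand{\prf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Gromov-Witten Invariants and Rigidity of Partial Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reconstruct a partial flag manifold $F(n_1,\ldots,n_l,n)$ from its genus $0$
Gromov-Witten theory, when no two of the numbers $n_1,\ldots,n_l$ are
consecutive. A Fano manifold with the same cohomology ring, Chern classes and
Gromov-Witten invariants is isomorphic to the flag manifold, provided that its
Pl\"ucker linear system is generically finite. For a large class of flag
manifolds, of arbitrary Picard number, we remove this proviso. Their monotone
symplectic forms therefore admit only one compatible complex structure up to
biholomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

Starting from a toric degeneration, Batyrev, Ciocan-Fontanine, Kim and van
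Straten \cite{BCKS} attached to every partial flag manifold
$F=F(n_1,\ldots,n_l,n)$ a mirror family, whose integrals are meant to compute
the genus $0$ Gromov-Witten theory of $F$. Such a mirror is tied to a Fano
manifold only through its Gromov-Witten invariants, and these depend only on the
underlying symplectic manifold. If mirrors are to identify Fano manifolds, one
has to know whether the invariants remember the variety. We study this question
for the flag manifolds themselves.

For projective spaces and quadrics, topological data are already enough
\cite{HK,KO}. For other homogeneous spaces, most results concern manifolds which
are given as limits of $F$ in a smooth family. Hwang and Mok \cite{HM1,HM2}
treated Picard number one. Weber and Wi\'sniewski \cite{WW} proved that complete
flag manifolds are rigid in families of Fano manifolds (see also \cite{Wa} for a
numerical characterization). Li \cite{Li} studied the case of submaximal Picard
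number, and showed that $F(1,2,4)$ has a unique nontrivial Fano degeneration.

Our main result, Theorem \ref{main}, requires no family. Suppose that
$n_{i+1}-n_i\geq 2$ for $1\leq i<l$, and let $X$ be a Fano manifold with the
cohomology ring, the Chern classes and the genus $0$ Gromov-Witten invariants of
$F$. We prove that $X\cong F$ whenever the linear system on $X$ which
corresponds to the Pl\"ucker embedding is generically finite. Under a numerical
condition on the $n_i$, satisfied for instance by all the manifolds
$F(k,2k,\ldots,(l+1)k)$ with $k\geq2$, no assumption on this linear system is
needed. We have not been able to remove it in general. Nor do we treat flags
with two consecutive dimensions; the example of $F(1,2,4)$ shows that the
statement can fail for them.

We use tangent directions of lines, as Hwang and Mok do, and Tanaka's symbol
algebras \cite{Ta}, as Li does. Two further difficulties have to be met. Without
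a family, the variety of lines through a point of $X$ is known only through its
characteristic numbers, and it could be disconnected. Moreover, the local
relations which we obtain also hold on singular degenerations of $F$, such as
the zero locus of a degenerate bilinear form in a product of two Grassmannians.
We therefore carry possibly degenerate pairings through the whole local
computation, and use the smoothness of $X$ to finish by a global argument.

Here is the plan of the paper. Section 2 contains the statement of the theorem
and determines the nef cone of $X$. In Section 3 we show that the general fibres
of the elementary contractions are Grassmannians. In Section 4 we compute the
Lie brackets between the tangent directions of these contractions. In Section 5
we construct morphisms from $X$ to the Grassmannians $\Gr(n_i,n)$, assemble them
to an isomorphism with $F$, and go through the flag manifolds listed in
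\cite{BCKS}.

\section{Fano manifolds equivalent to partial flag manifolds}

In this section we state the main theorem and show that the contractions of
$X$ are numerically the same as those of $F$. All varieties are complex. For
standard facts on rational curves we refer to \cite{Ko}.

\subsection{Gromov-Witten equivalence}

Fix positive integers $k_1,\ldots,k_{l+1}$, and put $n_i=k_1+\cdots+k_i$,
$n=n_{l+1}$. Let $F=F(n_1,\ldots,n_l,n)$ be the manifold of flags
$0=V_0\subset V_1\subset\cdots\subset V_{l+1}=\CC^n$ with $\dim V_i=n_i$. Its
dimension is
\[ N=\sum_{1\leq r\leq s\leq l}k_rk_{s+1}. \]
Let $C_i$ be the pull-back to $F$ of the Pl\"ucker class of $\Gr(n_i,n)$.

\begin{definition}{\rm
A Fano manifold $X$ is {\bf equivalent} to $F$ if there is an isomorphism of
graded rings $\varphi:H^*(F,\ZZ)\to H^*(X,\ZZ)$ which preserves the class of a
point, the Chern classes, and the genus $0$ Gromov-Witten invariants
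$\langle\alpha_1,\ldots,\alpha_s\rangle_\beta$. Curve classes are identified by
Poincar\'e duality. We put $H_i=\varphi(C_i)$ and $H=H_1+\cdots+H_l$, and denote
by $\lambda_1,\ldots,\lambda_l$ the basis of $H_2(X,\ZZ)$ dual to the $H_i$.}
\end{definition}

\begin{definition}{\rm
A pair of positive integers with minimum $a$ and maximum $b$ is {\bf good} if
$a\leq2$, or $a=b$, or $2a\leq b$.}
\end{definition}

\begin{theorem}\label{main}
Suppose that $k_i\geq2$ for $2\leq i\leq l$. Let $X$ be a Fano manifold
equivalent to $F$, and assume one of the following:

{\rm (a)} the rational map defined by $|H|$ is generically finite;

{\rm (b)} the pairs $(k_i,k_{i+1})$, $i=1,\ldots,l$, are all good.

\noindent Then $X$ is isomorphic to $F$.
\end{theorem}

These hypotheses are in force until the end of \S\ref{end}.

\subsection{The contractions of $X$}

\begin{proposition}\label{nefcone}
The nef cone of $X$ is spanned by $H_1,\ldots,H_l$.
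\end{proposition}

\prf Let $\cN$ be the cone spanned by the $H_i$. The function $L^N$ vanishes on
its boundary, and $-K_X$ lies in its interior. Hence $\cN$ contains the ample
cone of $X$. The nef cone is rational polyhedral, so if it differs from $\cN$,
the interior of $\cN$ contains an integral class $L$ which is nef but not ample.
Let $\pi$ be the contraction defined by $L$. Among the rational curves with
$L$-degree zero choose one of least anticanonical degree, and let $\beta$ be its
class. Every unpointed genus $0$ stable map of class $\beta$ is then the
normalization of an irreducible curve.

Let $\cV$ be an irreducible component of $\overline M_{0,0}(X,\beta)$, so that
\[ \dim\cV\geq N-3-K_X\cdot\beta\geq N-2. \]
Let $Z$ be the union of its curves, and $\Gamma\subset Z\times Z$ the variety of
pairs of points lying on one of them. By bend-and-break,
$\dim\Gamma=\dim\cV+2$. Since $\Gamma$ lies in $Z\times_{\pi(Z)}Z$ and dominates
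$\pi(Z)$, we have $\dim\Gamma\leq2\dim Z-\dim\pi(Z)$.

The class $\varphi^{-1}(L)$ is ample, so $L$ satisfies the hard Lefschetz
theorem. Thus $L^{2\dim Z-N}\cdot[Z]\neq0$, which gives
$2\dim Z-\dim\pi(Z)\leq N$. It follows that $-K_X\cdot\beta=1$ and that every
$\cV$ has the expected dimension. The virtual class of
$\overline M_{0,2}(X,\beta)$ is therefore its fundamental cycle, and its image
in $X\times X$ is a nonzero effective cycle. So some two-point invariant of
class $\beta$ is nonzero. This is impossible, because a nonzero class with
$L\cdot\beta=0$ is not effective on $F$. \qed

Thus the $\lambda_i$ span the Mori cone, and none of them is a sum of two
nonzero effective classes. A map $\PP^1\to X$ of class $\lambda_i$ will be
called an {\bf $i$-line}.

For $I\subset\{1,\ldots,l\}$ let $\pi_I:X\to Y_I$ be the contraction defined by
$\sum_{j\notin I}H_j$. The dimension of $Y_I$ is the numerical dimension of this
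class, so it is the same as for $F$. The general fibre is a Fano manifold. We
write
\[ \pi_i:X\to Y_i,\qquad g_i:X\to G_i \]
for the contractions given by $I=\{i\}$ and by its complement. The class $H_i$
descends to an ample line bundle on $G_i$. By Kodaira vanishing and
Riemann-Roch on $X$,
\begin{equation}\label{hilb}
h^0(G_i,kH_i)=h^0(\Gr(n_i,n),\cO(k))\qquad(k\geq0).
\end{equation}

\begin{lemma}\label{fibre}
Let $\Phi$ be a general fibre of $\pi_i$, and let $\Phi_F=\Gr(k_i,k_i+k_{i+1})$
be the corresponding fibre in $F$. Then $\varphi$ induces a ring homomorphism
$H^*(\Phi_F,\QQ)\to H^*(\Phi,\QQ)$ preserving the Chern classes and the class of
a point.
\end{lemma}

\prf The classes $[\Phi]$ and $\varphi[\Phi_F]$ are multiples of the same power
of $\sum_{j\neq i}H_j$. Both fibres have trivial normal bundle and Todd genus
$1$, so $[\Phi]=\varphi[\Phi_F]$. By Deligne's invariant cycle and
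semisimplicity theorems \cite{De}, the intersection form is nondegenerate on the
image of $H^*(X,\QQ)\to H^*(\Phi,\QQ)$. The kernel of this map is therefore the
annihilator of $[\Phi]$. The same holds for $F$, where the restriction map is
onto. \qed

\begin{lemma}\label{generate}
Let $\cG$ be the foliation by fibres of $\pi_I$, and let $\cF\subset\cG$ be a
saturated integrable subsheaf. Suppose that for every $i\in I$ some covering
family of $i$-lines is tangent to $\cF$. Then $\cF=\cG$.
\end{lemma}

\prf A general member of a covering family avoids any given subset of
codimension $2$ \cite[II.3.7]{Ko}, in particular the singular sets of $\cF$ and
$\cG$. Along it the normal bundles of both foliations carry the Bott connection,
so they have degree zero. Hence $c_1(\cG/\cF)$ is a combination of the $H_j$
with $j\notin I$, and $\det(\cG/\cF)$ is trivial on a general fibre of $\pi_I$.
This gives a nonzero holomorphic form of degree ${\rm rk}(\cG/\cF)$ on a Fano
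manifold. So the rank is zero. \qed

\section{Lines and Grassmannians}

\subsection{The variety of lines through a point}\label{lines}

Fix $i$. Let $a\leq b$ be the numbers $k_i,k_{i+1}$ in increasing order, and put
$m=a+b-2$. For a general $x\in X$, let $\Phi$ be the fibre of $\pi_i$ through
$x$, and let $M$ be the fibre of $\overline M_{0,1}(X,\lambda_i)\to X$ over $x$.
All $i$-lines through $x$ are free, and $-K_X\cdot\lambda_i=a+b$. So $M$ is
smooth and projective of pure dimension $m$, but a priori not connected. If
$p:U\to M$ and $e:U\to X$ are the maps of the universal curve and
$\tau=p_*e^*$, then
\begin{equation}\label{gw}
\int_M\tau(\alpha_1)\cdots\tau(\alpha_s)=
\langle{\rm pt},\alpha_1,\ldots,\alpha_s\rangle_{\lambda_i}.
\end{equation}
By Kebekus \cite{Ke}, tangent directions define a finite morphism
$M\to\PP(T_x\Phi)$. The pull-back of the hyperplane class is
$\psi=\tau(H_i^2)$, and $\tau(H_i\alpha)=\psi\tau(\alpha)$ for $\deg\alpha>0$.
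By Araujo and Castravet \cite{AC}, the Chern classes of $M$ are universal
polynomials in $\psi$ and the classes $\tau(\ch_kX)$. In particular,
\[ c_1(M)=\tau(\ch_2X)+\frac m2\psi,\qquad
\ch_2(M)=\tau(\ch_3X)+\frac12\psi\,\tau(\ch_2X)+\frac{m-4}{12}\psi^2. \]

Lift the second and third Chern classes of the dual tautological bundle of
$\Phi_F\cong\Gr(a,a+b)$ to integral classes on $F$. Let $\sigma_2,\sigma_3$ be
their images under $\varphi$, and put $h=\tau(\sigma_2)$, $h'=\tau(\sigma_3)$.
By Lemma \ref{fibre} we have on $\Phi$
\[ \ch_2X=(b-a)\Big(\frac{H_i^2}2-\sigma_2\Big)+H_i^2,\qquad
\ch_3X=\frac{a+b}6\,(H_i^3-3H_i\sigma_2+3\sigma_3). \]
Therefore
\begin{equation}\label{chern}
c_1(M)=b\psi-(b-a)h,\qquad \ch_2(M)=\frac b2\psi^2-b\psi h+\frac{a+b}2h'.
\end{equation}

For $X=F$ we get $M=\PP^{a-1}\times\PP^{b-1}$, $\psi=\cO(1,1)$ and $h=\cO(1,0)$.
By (\ref{gw}), {\em every polynomial in $\psi$, $h$ and the Chern classes has
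the same integral on $M$ as on this Segre variety}. For example,
\begin{equation}\label{numbers}
\chi(\cO_M)=1,\qquad\int_Mh^r\psi^{m-r}=\binom{m-r}{b-1}.
\end{equation}

\begin{lemma}\label{connected}
Assume {\rm (a)} and $a\geq2$. Then $M\to\PP(T_x\Phi)$ is an embedding, and $M$
is connected.
\end{lemma}

\prf The system $|H|$ embeds an analytic neighbourhood of $x$. Choose a basis
$s_0,s_1,\ldots$ of sections with $s_j(x)=0$ for $j\geq1$. Let $f$ be an
$i$-line, over $\CC$ or over the dual numbers, with $f(0)=x$ and with constant
tangent direction $v$, say $ds_1(v)\neq0$. Since $f^*H\cong\cO(1)$, we can take
$f^*s_0,f^*s_1$ as coordinates on $\PP^1$. Then
$f^*s_j=(ds_j(v)/ds_1(v))f^*s_1$ for $j\geq1$. So $v$ determines the germ of $f$
at $0$, and the tangent morphism is injective and unramified.

If $M'$ is a component of degree $d'$, the double point formula for a general
projection to $\PP^{2m}$ \cite[\S9.3]{Ful} gives
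\[ (d')^2\geq\int_{M'}(1+\psi)^{2m+1}c(T_M)^{-1}. \]
For the Segre variety equality holds, since its secant variety has dimension
$2m-1$. Summing over the components we obtain $\sum(d')^2\geq(\sum d')^2$. So
there is only one. \qed

\begin{lemma}\label{hnef}
If $2\leq a<b$, then $h$ is nef.
\end{lemma}

\prf Suppose not. Since $(b-a)h=K_M+b\psi$, some component $M'$ has a
$K_M$-negative extremal ray $R$ on which $h$ is negative. Let $C$ be a rational
curve of least degree in $R$. We have $b\,\psi\cdot C<-K_M\cdot C\leq m+1<2b$.
So $\psi\cdot C=1$, and since $h$ is integral,
\[ 2b-a\leq-K_M\cdot C\leq a+b-1. \]
This excludes $2a\leq b$. By \cite{Wi2}, the contraction of $R$ has a fibre $E$
of dimension at least $-K_M\cdot C-1\geq b$.

If $(a,b)=(2,3)$, then $E=M'$, $h=-\psi$ and $c_1(M')=4\psi$. So $M'=\PP^3$ and
$\ch_2(M')=2\psi^2$. But $h'=0$, and (\ref{chern}) gives $\frac92\psi^2$. This
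settles the good pairs.

Under (a) we argue as in \cite{BFS}. By Lemma \ref{connected}, $M$ is a
connected projective submanifold. Its dual defect is the least $\delta$ with
$\int c_{m-\delta}(J^1\psi)\psi^\delta\neq0$, where $J^1\psi$ is the bundle of
$1$-jets. So $\delta=b-a>0$, as for the Segre variety. By Ein \cite{Ein}, $M$ is
covered by lines of anticanonical degree $(m+\delta+2)/2=b$, and $h$ vanishes on
them. Those through a point of $E$ sweep out a variety of dimension at least
$b-1$, on which $h$ is numerically trivial \cite[IV.2.6, II.4.21]{Ko}. Since
$2b-1>m$, this variety has a curve in common with $E$, a contradiction. \qed

\begin{theorem}\label{segre}
We have $M\cong\PP^{a-1}\times\PP^{b-1}$, with $\psi=\cO(1,1)$ and $h=\cO(1,0)$.
The morphism $M\to\PP(T_x\Phi)$ is the Segre embedding.
\end{theorem}

\prf If $a=1$, then $\dim\Phi=b$ and $-K_\Phi=(b+1)H_i$, so $\Phi=\PP^b$ by
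\cite{KO}. We may therefore assume $a\geq2$.

{\it Case 1}: $a=b$. Then $-K_M=a\psi$, so every component is Fano, and $M$ is
connected because $\chi(\cO_M)=1$. Its Picard number is at least $2$, since
$h\psi^{m-1}>0=h^m$. A Fano $m$-fold of index at least $m/2+1$ and Picard number
at least $2$ is $\PP^{m/2}\times\PP^{m/2}$ \cite{Wi1}. If $h=\cO(u,v)$, then
(\ref{numbers}) gives $u+v=1$ and $uv=0$.

{\it Case 2}: $a<b$. By Lemma \ref{hnef} and the base point free theorem, each
component $M'$ has a morphism $\rho:M'\to B$ with connected fibres onto a normal
variety, such that $h=\rho^*h_B$ for an ample Cartier divisor $h_B$. The general
fibre has anticanonical class $b\psi$. By \cite{KO}, $\dim B\leq a-1$; the fibre
is $\PP^{b-1}$ if $\dim B=a-1$, and a $b$-dimensional quadric if $\dim B=a-2$.

On the quadric $\ch_2=\frac{b-2}2\psi^2$, so (\ref{chern}) gives
$(a+b)h'=-2\psi^2$ there. Multiplying by $\psi^{b-2}$, we see that $a+b$ divides
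$4$, which is false. So $\dim B=a-2$ does not occur. Now (\ref{numbers}) shows
that exactly one component $M'$ has $\dim B=a-1$, and that for this component
\[ h_B^{a-1}=1,\qquad\int_{M'}h^{a-2}\psi^b=b. \]

Let $\Gamma\subset B$ be the intersection of $a-2$ general members of $|kh_B|$,
$k\gg0$. Its preimage is smooth. By \cite[Lemma 2.12]{Fu} it is the
projectivization of an ample bundle $\cE$ of rank $b$, with tautological class
$\psi$; thus $\deg\cE=bk^{a-2}$. Computing its canonical class in two ways, we
find
\[ \deg K_\Gamma+\deg\cE=\big(b-a+(a-2)k\big)k^{a-2}, \]
that is, $K_B\cdot h_B^{a-2}=-a$. Hence $(B,h_B)$ has sectional genus $0$. A
normal polarized variety of sectional genus $0$ has $\Delta$-genus $0$
\cite{Ho}. As the degree is $1$, we get $(B,h_B)=(\PP^{a-1},\cO(1))$.

Over a general line of $B$ the corresponding bundle is ample of rank $b$ and
degree $b$, so it is $\cO(1)^b$. Its minimal sections have $\psi$-degree $1$,
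$h$-degree $1$ and anticanonical degree $a$. These sections and the lines in the
fibres of $\rho$ give two numerically independent unsplit covering families, of
anticanonical degrees $a$ and $b$. Since $(a-1)+(b-1)=m$, Occhetta's theorem
\cite{Oc} gives $M'\cong\PP^{a-1}\times\PP^{b-1}$. Then $\psi=\cO(1,1)$, and
$h=\cO(1,0)$ by (\ref{chern}). The degree of $M'$ is already that of $M$, so
$M=M'$.

In both cases the tangent morphism comes from a linear map
$\CC^a\otimes\CC^b\to T_x\Phi$. Its images form a distribution $W$. By Hwang and
Mok \cite{HM1}, the Frobenius bracket $\Lambda^2W_x\to T_xX/W_x$ vanishes on the
planes given by general tangent lines to the image of $M$. The tangent lines of
the Segre variety span $\Lambda^2(\CC^a\otimes\CC^b)$, so $W$ is integrable. By
Lemma \ref{generate}, $W_x=T_x\Phi$, and this space has dimension $ab$. \qed

\subsection{A characterization of Grassmannians}

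Let $T$ be a vector space with an increasing filtration, and $J\subset
{\rm Sym}\,T^*$ a homogeneous ideal. Splitting the filtration, we decompose each
polynomial by weights, a linear form on ${\rm gr}_kT$ having weight $k$. The
parts of lowest weight of the elements of $J$ span an ideal $\ini J$ of
functions on $\gr T$. It is the flat limit of $J$ under a one-parameter subgroup
of $GL(T)$. We write $J(\cC)$ for the ideal of a cone $\cC$, and $\cR(A,B)$ for
the cone of tensors of rank at most $1$ in $A\otimes B$.

\begin{proposition}\label{recognize}
Let $L$ be an ample line bundle on a normal projective variety $G$ of dimension
$pq$, with $h^0(G,kL)=h^0(\Gr(p,p+q),\cO(k))$ for all $k\geq0$. At a general
point $y$ let $\cC\subset T_yG$ be a cone, which is the Zariski closure of a set
of vectors $f'(0)$ with $f:\PP^1\to G$, $f(0)=y$, $\deg f^*L=1$. Suppose that
for some filtration and some identification $\gr T_yG=\CC^p\otimes\CC^q$,
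\[ \ini J(\cC)\subset J(\cR),\qquad\cR=\cR(\CC^p,\CC^q). \]
Then $\ini J(\cC)=J(\cR)$, the pair $(G,L)$ is $(\Gr(p,p+q),\cO(1))$, and $\cC$
is the cone of all tangent vectors to lines through $y$.
\end{proposition}

\prf Let $E_k\subset{\rm Sym}^kT_y^*G$ be the space of degree $k$ terms of the
sections of $L$ which vanish to order at least $k$ at $y$. As $y$ is general,
the partial derivatives of elements of $E_{k+1}$ lie in $E_k$ (differentiate a
family of such sections with respect to $y$). A section vanishing twice at $y$
vanishes on each curve $f$, so $E_2\subset J(\cC)$.

For $k\geq2$, all derivatives of order $k-2$ of the initial form of an element
of $E_k$ are therefore combinations of $2\times2$ minors. The forms of degree
$k$ with this property are spanned by the $k\times k$ minors. Hence
$\dim E_k\leq\binom pk\binom qk$, which also holds for $k=0,1$. But
\[ \sum_k\dim E_k=h^0(L)=\binom{p+q}p=\sum_k\binom pk\binom qk, \]
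so equality holds for every $k$. The case $k=2$ gives $\ini J(\cC)=J(\cR)$.

The Segre variety is linearly normal and has $H^1(T)=H^1(\cO)=0$, so its orbit
is open in the Hilbert scheme. Thus $\cC$ is linearly equivalent to $\cR$, and
in suitable coordinates $E_k$ is the space of $k\times k$ minors. This says that
$|L|$ is an immersion at $y$, and that its image has the fundamental forms of
the Pl\"ucker embedding.

The closure of the image is then the Pl\"ucker embedded Grassmannian. For $p=1$
or $q=1$ this is clear. For $p=q=2$ the image is a quadric in $\PP^5$, because
$h^0(2L)=20$, and it is smooth because $E_2$ is nondegenerate. In the other
cases we use the theorem of Hwang and Yamaguchi \cite{HY}: an equivariantly
embedded irreducible Hermitian symmetric space, other than a projective space or
a quadric, is determined by its fundamental forms at a general point. So
$H^0(L)$ generates the Pl\"ucker ring. By the assumption on $h^0(kL)$, this is
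the whole section ring of $L$. \qed

Lemma \ref{fibre} and Riemann-Roch compute $h^0(\Phi,kH_i)$. Using Theorem
\ref{segre} and the trivial filtration, we obtain

\begin{corollary}
The general fibre of $\pi_i$ is $\Gr(k_i,k_i+k_{i+1})$, and $H_i$ restricts to
its Pl\"ucker class. \qed
\end{corollary}

This proves Theorem \ref{main} for $l=1$. From now on $l\geq2$.

\section{Further properties of the contractions}

\subsection{Smoothness in codimension one}

\begin{proposition}\label{bundle}
There is a smooth open subset $Y_i^\circ\subset Y_i$ over which $\pi_i$ is a
holomorphic fibre bundle with Grassmannian fibres, and such that the complement
of $X_i^\circ=\pi_i^{-1}(Y_i^\circ)$ has codimension at least $2$.
\end{proposition}

\prf We use the method of Cornalba and Harris \cite{CH}. Let $\Gamma\subset Y_i$
be a general complete intersection curve of divisors in a large multiple of
$\sum_{j\neq i}H_j$, and let $\pi:X_\Gamma\to\Gamma$ be its preimage, which is
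smooth. The same construction on $F$ gives a Grassmann bundle. Choose $r\gg0$
and embed $X_\Gamma$ in the projective bundle of $\cE=\pi_*\cO(rH_i)$. Let $d$
and $e$ be the dimension and the degree of the fibres.

The numbers $H_i^{d+1}$, $\chi(\cO)$ and $\chi(rH_i)$ on $X_\Gamma$ are the same
as for $F$. The higher direct images of $\cO$ and $\cO(rH_i)$ vanish, since
$-K_X$ is relatively ample. So the genus of $\Gamma$ and the rank and degree of
$\cE$ are also the same as for $F$.

The Chow forms of the fibres span a line subbundle
$\Lambda^{-1}\subset({\rm Sym}^e\cE^*)^{\otimes(d+1)}$, with
$\deg\Lambda=(rH_i)^{d+1}$. The stabilizer of the Chow form of the Grassmannian
acts irreducibly on $H^0(\cO(r))$, so the orbit of this form under the special
linear group is closed \cite{Kem}. Choose a homogeneous invariant $P$, of degree
$t>0$, which does not vanish on the orbit. It defines a nonzero section of
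\[ \Lambda^t\otimes(\det\cE)^{-te(d+1)/{\rm rk}\,\cE}. \]
For $F$ this section has no zeros. So the line bundle has degree $0$, and the
section has no zeros for $X$ either. The orbit of the Chow point of the
Grassmannian is closed in $\{P\neq0\}$. Hence every fibre over $\Gamma$ is a
Grassmannian as a cycle, and, being Cohen-Macaulay, as a scheme.

Let $Y_i^\circ$ be the open set of smooth points over which $\pi_i$ is smooth
and the fibre has $H^1(T)=0$. Over it $\pi_i$ is locally trivial. The curve
$\Gamma$ lies in the locus where $Y_i$ is smooth and $\pi_i$ is flat, so
$\Gamma\subset Y_i^\circ$. Thus $Y_i\setminus Y_i^\circ$ contains no divisor.
Finally, a prime divisor of $X$ which does not dominate $Y_i$ has degree zero on
$\lambda_i$. It is then the pull-back of a divisor of $Y_i$, and so it meets
$X_i^\circ$. \qed

Let $D_i$ be the relative tangent bundle of $\pi_i$ on $X_i^\circ$. Its fibres
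are tensor products
\[ A_i\otimes B_i,\qquad\dim A_i=k_i,\quad\dim B_i=k_{i+1}, \]
in which the tensors of rank one are the tangent vectors of $i$-lines. On $F$
one has $A_i=(V_i/V_{i-1})^*$ and $B_i=V_{i+1}/V_i$. If $k_i=k_{i+1}$, we use
the class $h$ to label the two factors in the same way as on $F$.

\begin{proposition}\label{split}
Let $f$ be a general $j$-line, $j\neq i$. If $|i-j|\geq2$, then $f^*D_i$ is
trivial. If $j=i-1$, then $f^*D_i=\cA\otimes\cB$, where the bundles $\cA,\cB$
have fibres $A_i,B_i$, and
\[ \cA\cong\cO(-1)\oplus\cO^{k_i-1},\qquad\cB\cong\cO^{k_{i+1}}. \]
If $j=i+1$, the same holds with the roles of the two factors exchanged.
\end{proposition}

\prf The curve lies in $X_i^\circ$. Since $H^2(\PP^1,\cO^*)=0$, we can write
$f^*D_i=\cA\otimes\cB$, with ranks $k=k_i$ and $k'=k_{i+1}$. The morphism
$(\pi_i,\pi_j)$ is finite, so $D_i\cap D_j=0$ at a general point. Thus $f^*D_i$
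is a subsheaf of the trivial bundle $f^*(T_X/D_j)$. Normalize $\cA$ so that its
largest summand is $\cO$. Then no summand of $\cA$ or $\cB$ has positive degree.
Put $p=-\deg\cA\geq0$ and $q=-\deg\cB\geq0$.

The $i$-lines with marked point on $f$ are all free, and they form the manifold
$M_f=\PP(\cA)\times_{\PP^1}\PP(\cB)$, where $\PP$ denotes the space of lines.
Define $\tau$ on $M_f$ as in \S\ref{lines}. Formula (\ref{gw}) holds with the
class $\lambda_j$ in place of the point, so its left side is the same as for
$F$. Let $\xi,\eta$ be the relative hyperplane classes. Since
$H_i\cdot\lambda_j=0$, we have $\psi=\tau(H_i^2)=\xi+\eta$, and
\[ \int_{M_f}\psi^{k+k'-1}=\frac{(k+k'-1)!}{k!\,k'!}\,(k'p+kq). \]
For $|i-j|\geq2$, comparison with $F$ gives $p=q=0$.

For $j=i-1$ we have $(p,q)=(1,0)$ on $F$. So $k'p+kq=k'$ on $X$, and $p\leq1$.
By Theorem \ref{segre}, for one of the classes $\sigma=\sigma_2$,
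$\sigma=H_i^2-\sigma_2$ (the same on $X$ and on $F$), the class $\tau(\sigma)$
differs from $\xi$ by an integral multiple $u$ of the class of a fibre. Then
\[ \int_{M_f}\tau(\sigma)^k(\psi-\tau(\sigma))^{k'-1}=p+ku. \]
Hence $p\equiv1\pmod k$. As $k=k_i\geq2$, we get $p=1$ and $q=0$. The case
$j=i+1$ is symmetric. \qed

\subsection{The symbol algebra}

\begin{definition}{\rm
For a distribution $\cD$ put $\cD^0=0$, $\cD^1=\cD$ and
$\cD^{k+1}=\cD^k+[\cD,\cD^k]$. The {\bf symbol algebra} of $\cD$ at a general
point $x$ is the graded Lie algebra $\bigoplus_k\cD_x^k/\cD_x^{k-1}$. We denote
by $\mm$ the symbol algebra of $D_1+\cdots+D_l$, and write $D_i$ also for the
fibre at $x$.}
\end{definition}

By Lemma \ref{generate}, $\dim\mm=N$. Thus $T_xX$ is filtered, with
$\gr T_xX=\mm$.

\begin{theorem}\label{symbol}
There are nonzero bilinear forms $\langle\,,\rangle$ on $B_s\times A_{s+1}$ and
a decomposition
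\[ \mm=\bigoplus_{r\leq s}\mm_{rs},\qquad\mm_{rs}\cong A_r\otimes B_s, \]
with $\mm_{rr}=D_r$ and $\mm_{rs}$ of degree $s-r+1$, such that the bracket
$\mm_{rs}\times\mm_{s+1,t}\to\mm_{rt}$ is
\[ [u\otimes v,u'\otimes v']=\langle v,u'\rangle\,u\otimes v'. \]
Up to antisymmetry, all other brackets between the summands vanish.
\end{theorem}

We do not claim here that the forms are nondegenerate.

\medskip
\prf {\it Step 1.} Each $D_i$ is integrable, hence abelian in $\mm$. Let
$\alpha\in D_j$ be a general tensor of rank one, tangent to a $j$-line $f$ with
affine coordinate $z$. Extend $f'(z)$ to a local section of $D_j$. Along $f$,
its Lie derivative acts on the trivial bundle $f^*(T_X/D_j)$ as $d/dz$. A
generator of a summand $\cO$ of $f^*D_i$ maps to a constant in this bundle, and
a generator of a summand $\cO(-1)$ to a polynomial of degree at most $1$.

Proposition \ref{split} therefore gives the following relations, in the symbol
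algebra of any distribution containing $D_i+D_j$. If $|i-j|\geq2$, then
$[D_i,D_j]=0$. If $|i-j|=1$, then
\begin{equation}\label{rel}
(\ad\alpha)^2D_i=0,\qquad[\alpha,D_i^\alpha]=0,
\end{equation}
where $D_i^\alpha=A^\alpha\otimes B_i$ for $j=i-1$ and
$D_i^\alpha=A_i\otimes B^\alpha$ for $j=i+1$. Here $A^\alpha\subset A_i$ and
$B^\alpha\subset B_i$ are hyperplanes.

For $|i-j|=1$ the map $(w,w')\mapsto[w,[w',\alpha]]$ on $D_i\times D_i$ is
symmetric, and factors through $D_i/D_i^\alpha$. It vanishes when $w=w'$ has
rank one, by (\ref{rel}) with $i$ and $j$ exchanged. Every element of
$D_i/D_i^\alpha$ is the image of a tensor of rank at most one, so the map is
zero. Thus
\begin{equation}\label{serre}
[D_i,[D_i,D_j]]=0.
\end{equation}

{\it Step 2.} Let $\mm'$ be the symbol algebra of $D_s+D_{s+1}$. By
(\ref{serre}) it lives in degrees $1$ and $2$. By Lemma \ref{generate} its
dimension is that of the general fibre of $\pi_{\{s,s+1\}}$. So its part
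$\mm'_2$ of degree $2$ has dimension $k_sk_{s+2}$.

Regard $[u\otimes v,u'\otimes v']$ as a polynomial map
$A_s\times B_s\times A_{s+1}\times B_{s+1}\to\mm'_2$, and write it as
$c\cdot\gamma$, where $c$ is a scalar polynomial and the components of $\gamma$
are coprime. Each of the four variables occurs linearly in one factor and not in
the other. By (\ref{rel}), the ratios of the components depend neither on $u'$
nor on $v$. So $u'$ and $v$ occur in $c$. The values of $\gamma$ span a space of
dimension $\dim A_s\cdot\dim B_{s+1}$, so $u$ and $v'$ occur in $\gamma$. (A
variable ranging over a one-dimensional space can be moved from $c$ to
$\gamma$.) Hence
\begin{equation}\label{pair}
[u\otimes v,u'\otimes v']=\langle v,u'\rangle\,\gamma(u,v')
\end{equation}
with a nonzero bilinear form. The natural homomorphism $\mm'\to\mm$ carries this
identity to $\mm$.

{\it Step 3.} Let $x_j=u_j\otimes v_j\in D_j$ for $r\leq j\leq s$. Elements with
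nonadjacent indices commute, so the iterated bracket $[x_r,\ldots,x_s]$ does not
depend on the placing of parentheses. By (\ref{pair}) it is divisible, as a
polynomial, by each $\langle v_j,u_{j+1}\rangle$. These involve disjoint sets of
variables, so
\[ [x_r,\ldots,x_s]=\gamma_{rs}(u_r,v_s)\prod_{j=r}^{s-1}
\langle v_j,u_{j+1}\rangle \]
with $\gamma_{rs}$ bilinear. Let $\mm_{rs}$ be the span of its values.

We claim that $[D_j,\mm_{rs}]=0$ for $r\leq j\leq s$. For $j=r$ and $j=s$ this
follows from Step 1. Let $r<j<s$, and let $w\in D_j$ be a general tensor of rank
one. Any $\gamma_{rs}(u_r,v_s)$ is a multiple of a bracket $[x_r,\ldots,x_s]$
with $x_j=w$. The elements $x_r,\ldots,x_s$ satisfy Serre's relations for the
algebra of strictly upper triangular matrices, in which this bracket is central.
This proves the claim.

So $\sum\mm_{rs}$ is stable under all $\ad D_j$, and equals $\mm$. Since
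$\dim\mm_{rs}\leq k_rk_{s+1}$ and $\dim\mm=N$, the sum is direct and each
$\gamma_{rs}$ gives an isomorphism $A_r\otimes B_s\to\mm_{rs}$. The brackets
with the generators $D_j$ are as stated, and the others follow by the Jacobi
identity. \qed

\section{The reconstruction of the flag manifold}

\subsection{Morphisms to Grassmannians}

\begin{theorem}\label{grass}
For every $i$ there is an isomorphism $G_i\cong\Gr(n_i,W_i)$, with $\dim W_i=n$,
which takes $H_i$ to the Pl\"ucker class and has the following properties.

{\rm (i)} If $i<l$, then $g_i$ maps a general fibre of $g_{i+1}$ onto
$\{S:S\subset S^+\}$, for a subspace $S^+\subset W_i$ of dimension $n_{i+1}$.

{\rm (ii)} If $i>1$, then $g_i$ maps a general fibre of $g_{i-1}$ onto
$\{S:S\supset S^-\}$, for a subspace $S^-\subset W_i$ of dimension $n_{i-1}$.
\end{theorem}

\prf Let $x$ be general and $y=g_i(x)$. Give $T_yG_i$ the quotient filtration.
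The graded space of $\ker dg_i$ contains the subalgebra generated by the $D_j$
with $j\neq i$, and equals it by dimension. Hence
\[ \gr T_yG_i=\bigoplus_{r\leq i\leq s}\mm_{rs}=\bA\otimes\bB,\qquad
\bA=\bigoplus_{r\leq i}A_r,\quad\bB=\bigoplus_{s\geq i}B_s, \]
where $\dim\bA=n_i$ and $\dim\bB=n-n_i$.

For a set $I$ not containing $i$, let $\cC_I\subset T_yG_i$ be the Zariski
closure of the set of vectors $dg_i(\alpha)$, where $\alpha$ is tangent to an
$i$-line at a point near $x$ on the fibre of $\pi_I$ through $x$. Let
$\mm_I\subset\mm$ be generated by the $D_j$, $j\in I$. It acts on
$\bA\otimes\bB$. We claim that
\begin{equation}\label{orbit}
\ini J(\cC_I)\ \mbox{ vanishes on }\ \exp(\mm_I)\cdot\cR(A_i,B_i).
\end{equation}
Let $P\in J(\cC_I)$ have degree $d$ and initial form $P_w$ of weight $w$. Let
$\alpha$ be a local section of $D_i$ with values of rank one. Then
$P(dg_i(\alpha))$ vanishes along the fibre. Differentiate this function along
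local sections $\xi_1,\ldots,\xi_{w-d}$ of the bundles $D_j$, $j\in I$. The
derivative of $dg_i(\zeta)$ along such a field $\xi$ is $dg_i[\xi,\zeta]$, for
any vector field $\zeta$. So we obtain a vanishing sum of values of the
polarization of $P$ on iterated brackets, whose filtration levels add up to $w$.
Only $P_w$ contributes to these values.

The resulting identity says that the function $g\mapsto P_w(g\cdot\alpha(x))$ on
$\exp(\mm_I)$ has vanishing derivatives of order $w-d$ at the identity, along
the generators $D_j$. Its derivatives of other orders vanish for reasons of
weight. This proves (\ref{orbit}).

Let $u\otimes v\in A_i\otimes B_i$ be general. By Theorem \ref{symbol}, the
exponentials of $\bigoplus_r\mm_{r,i-1}$ add to $u$ an arbitrary element of
$\bigoplus_{r<i}A_r$. Likewise those of $\bigoplus_s\mm_{i+1,s}$ add to $v$ an
arbitrary element of $\bigoplus_{s>i}B_s$. For this the forms need only be
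nonzero. So if $\cC=\cC_I$ with $I$ the complement of $\{i\}$, then
$\ini J(\cC)\subset J(\cR(\bA,\bB))$. By (\ref{hilb}) and Proposition
\ref{recognize}, equality holds, $G_i$ is a Grassmannian, and $\cC$ is its cone
of lines at $y$.

We turn to (i). Let $Z'$ be the image in $G_i$ of the fibre of $g_{i+1}$ through
$x$, and let $T'=T_yZ'$. The image of $(g_i,g_{i+1})$ has the dimension of
$F(n_i,n_{i+1},n)$, so $\dim T'=n_ik_{i+1}$. Let $\cC'=\cC_I$ with $I$ the
complement of $\{i,i+1\}$. Then $\cC'\subset\cC\cap T'$, and (\ref{orbit}) gives
$\ini J(\cC')\subset J(\cR(\bA,B_i))$. Looking at linear forms and counting
dimensions, we find $\gr T'=\bA\otimes B_i$. Since $J(\cC')$ contains $J(\cC)$
and $J(T')$, we conclude that $\ini J(\cC')=J(\cR(\bA,B_i))$.

Thus a one-parameter subgroup degenerates the pair
$\PP(\cC')\subset\PP(\cC)$ flatly to
\[ \PP(\bA)\times\PP(B_i)\subset\PP(\bA)\times\PP(\bB). \]
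The orbit of the Segre variety is open in the Hilbert scheme. After correcting
by projective transformations close to the identity, we can therefore identify
$\PP(\cC)$ with $\PP(\bA)\times\PP(\bB)$ so that $\PP(\cC')$ becomes a small
deformation of $\PP(\bA)\times\PP(B_i)$. A subvariety with this cohomology class
is the product of $\PP(\bA)$ with a linear subspace. Write $G_i=\Gr(n_i,W_i)$,
$y=S$ and $T_yG_i={\rm Hom}(S,W_i/S)$, in such a way that $\bA$ corresponds to
$S^*$; if $2n_i=n$, this may require replacing $W_i$ by its dual. Then
\[ T'={\rm Hom}(S,S^+/S),\qquad\dim S^+=n_{i+1}, \]
at a general point $S$ of $Z'$.

If $n_i=1$, then $Z'$ contains the lines through $y$ in the directions of
$\cC'=T'$, so it is a linear space. Let $n_i\geq2$. For $\theta\in T'$ let
$\partial_\theta:S^+/S\to W_i/S^+$ be the derivative of $S^+$ along $\theta$.
The symmetry of second derivatives gives
\[ \partial_\theta(\theta'(s))=\partial_{\theta'}(\theta(s))
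\qquad(\theta,\theta'\in T',\ s\in S). \]
If $\theta$ has rank one, choose $s\neq0$ in its kernel and let $\theta'$ vary.
We get $\partial_\theta=0$. Such $\theta$ span $T'$, so $S^+$ is constant on
$Z'$, and (i) follows by dimension. The same argument with $A_i\otimes\bB$ in
place of $\bA\otimes B_i$, and with the same identification, proves (ii). \qed

\subsection{The incidence relations}\label{end}

The following lemma is the place where singular degenerations of $F$ are
excluded. A cohomological criterion for equidimensionality also underlies
\cite{WW}.

\begin{lemma}\label{equi}
All fibres of $g_i$ have dimension $d=N-\dim G_i$.
\end{lemma}

\prf Choose homogeneous classes on $F$ which restrict to a basis of the
cohomology of a fibre of $F\to\Gr(n_i,n)$, and let $e_\alpha$ be their images
under $\varphi$. They have degree at most $2d$. The class of a general fibre of
$g_i$ is a positive multiple of $H_i^{\dim G_i}$, as on $F$. So the degree zero
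part of the matrix $g_{i*}(e_\alpha e_\beta)$ is invertible, and hence the
matrix is invertible over $H^*(G_i,\QQ)$. Thus the $e_\alpha$ are linearly
independent over this ring.

By Theorem \ref{grass}, $X$ and $G_i$ have the Betti numbers of $F$ and
$\Gr(n_i,n)$. So the $e_\alpha$ form a basis of $H^*(X,\QQ)$ over
$H^*(G_i,\QQ)$. It follows that $H^{d+1}$ lies in the ideal generated by the
classes of positive degree on $G_i$, and so it vanishes on every fibre. As $H$
is ample, no fibre has dimension larger than $d$. \qed

\noindent{\it Proof of Theorem \ref{main}:} Fix $i<l$, and let
$Z\subset G_i\times G_{i+1}$ be the image of $X$. Every fibre of $X\to Z$ has
dimension at least $N-\dim Z$. By Lemma \ref{equi}, every fibre of
$Z\to G_{i+1}$ therefore has dimension at most $n_ik_{i+1}$.

The subspaces $S^+$ of Theorem \ref{grass} define a rational map
\[ \mu:G_{i+1}\dashrightarrow\Gr(n_{i+1},W_i). \]
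If $(y,S^+)$ lies in the closure of its graph, then $\Gr(n_i,S^+)$ is contained
in the fibre $Z_y$, and is a component of it by dimension. So the graph is
finite over $G_{i+1}$, and $\mu$ is a morphism by Zariski's main theorem. We
have
\[ Z=\{(S,y):S\subset\mu(y)\}. \]
Since $Z$ maps onto $G_i$, the morphism $\mu$ is not constant. Its source has
Picard number one and the same dimension as its target, so it is finite and
surjective.

Let $\mu^*\cO(1)=\cO(e)$. For a general $S\in G_i$ consider
$\Sigma=\{S^+:S^+\supset S\}$, which has codimension $c>0$. By Kleiman's
transversality theorem $\mu^{-1}(\Sigma)$ is reduced, of degree $e^c\deg\Sigma$.
On the other hand, $\mu^{-1}(\Sigma)=g_{i+1}(g_i^{-1}(S))$. By Theorem
\ref{grass}(ii) this is a sub-Grassmannian of the same type as $\Sigma$, and so
of the same degree. Hence $e=1$, and $\mu$ is an isomorphism.

An isomorphism of Grassmannians comes from a linear isomorphism or from a
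duality. A duality would take the subspaces containing a given one to the
subspaces contained in a given one, and we have just seen that $\mu$ does not do
so. Therefore $\mu$ is induced by a linear isomorphism $W_{i+1}\to W_i$.

Identify all the $W_i$ by these isomorphisms. Then $g_i(x)\subset g_{i+1}(x)$
for every $x$, so $(g_1,\ldots,g_l)$ is a morphism $X\to F$. It pulls $\sum C_i$
back to the ample class $H$, and $H^N=(\sum C_i)^N$. So it is finite of degree
one, hence an isomorphism. \qed

\subsection{Symplectic rigidity and a list of examples}

The Chern classes and the Gromov-Witten invariants of a projective manifold
depend only on the deformation class of its symplectic structure \cite{LT}. So
Theorem \ref{main} gives

\begin{corollary}\label{sympl}
Suppose that $k_i\geq2$ for $2\leq i\leq l$, and that all pairs $(k_i,k_{i+1})$
are good. Then every Fano manifold which is symplectically deformation
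equivalent to $F$ is isomorphic to $F$. In particular, if $\omega$ is a K\"ahler
form in the class $c_1(F)$, then every complex structure on $F$ compatible with
$\omega$ is biholomorphic to the standard one. \qed
\end{corollary}

The corollary applies to $F(k,2k,\ldots,(l+1)k)$ for all $k\geq2$ and all $l$,
so the Picard number can be arbitrary.

In \cite[\S5.3]{BCKS} one finds a table of flag manifolds which contain
Calabi-Yau complete intersection $3$-folds. Those of its entries which satisfy
$k_i\geq2$ for $2\leq i\leq l$ are shown below. All their pairs are good, so
each of them is the only Fano manifold in its equivalence class.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
$F$ & $\dim F$ & $(k_1,\ldots,k_{l+1})$\\ \hline
$F(2,7)$ & 10 & $(2,5)$\\
$F(1,5,7)$ & 14 & $(1,4,2)$\\
$F(2,6)$ & 8 & $(2,4)$\\
$F(3,6)$ & 9 & $(3,3)$\\
$F(1,3,6)$ & 11 & $(1,2,3)$\\
$F(1,4,6)$ & 11 & $(1,3,2)$\\
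$F(2,5)$ & 6 & $(2,3)$\\
$F(1,3,5)$ & 8 & $(1,2,2)$\\
$F(2,4)$ & 4 & $(2,2)$\\ \hline
\end{tabular}
\end{center}

\begin{remark}{\rm
(i) The condition $k_i\geq2$ was used only in Proposition \ref{split}. It cannot
simply be omitted, since the Fano degeneration of $F(1,2,4)$ in \cite{Li} is
equivalent to $F(1,2,4)$ but not isomorphic to it.

(ii) The alternative (a) or (b) was used only to prove Lemma \ref{hnef}. We know
of no example showing that it is necessary. The smallest pair which is not good
is $(3,4)$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and A.-M. Castravet, {\em Polarized minimal families of
rational curves and higher Fano manifolds}, Amer. J. Math. {\bf 134} (2012),
87--107.

\bibitem{BCKS} V. V. Batyrev, I. Ciocan-Fontanine, B. Kim and D. van Straten,
{\em Mirror symmetry and toric degenerations of partial flag manifolds}, Acta
Math. {\bf 184} (2000), 1--39.

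\bibitem{BFS} M. C. Beltrametti, M. L. Fania and A. J. Sommese, {\em On the
discriminant variety of a projective manifold}, Forum Math. {\bf 4} (1992),
529--547.

\bibitem{CH} M. Cornalba and J. Harris, {\em Divisor classes associated to
families of stable varieties, with applications to the moduli space of curves},
Ann. Sci. \'Ecole Norm. Sup. {\bf 21} (1988), 455--475.

\bibitem{De} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IHES {\bf 40}
(1971), 5--57.

\bibitem{Ein} L. Ein, {\em Varieties with small dual varieties I}, Invent. Math.
{\bf 86} (1986), 63--74.

\bibitem{Fu} T. Fujita, {\em On polarized manifolds whose adjoint bundles are
not semipositive}, Adv. Stud. Pure Math. {\bf 10} (1987), 167--178.

\bibitem{Ful} W. Fulton, {\em Intersection Theory}, Springer, 1984.

\bibitem{HK} F. Hirzebruch and K. Kodaira, {\em On the complex projective
spaces}, J. Math. Pures Appl. {\bf 36} (1957), 201--216.

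\bibitem{Ho} A. H\"oring, {\em The sectional genus of quasi-polarised
varieties}, Arch. Math. {\bf 95} (2010), 125--133.

\bibitem{HM1} J.-M. Hwang and N. Mok, {\em Rigidity of irreducible Hermitian
symmetric spaces of the compact type under K\"ahler deformation}, Invent. Math.
{\bf 131} (1998), 393--418.

\bibitem{HM2} J.-M. Hwang and N. Mok, {\em Prolongations of infinitesimal linear
automorphisms of projective varieties and rigidity of rational homogeneous
spaces of Picard number 1 under K\"ahler deformation}, Invent. Math. {\bf 160}
(2005), 591--645.

\bibitem{HY} J.-M. Hwang and K. Yamaguchi, {\em Characterization of Hermitian
symmetric spaces by fundamental forms}, Duke Math. J. {\bf 120} (2003),
621--634.

\bibitem{Ke} S. Kebekus, {\em Families of singular rational curves}, J.
Algebraic Geom. {\bf 11} (2002), 245--256.

\bibitem{Kem} G. Kempf, {\em Instability in invariant theory}, Ann. of Math.
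{\bf 108} (1978), 299--316.

\bibitem{KO} S. Kobayashi and T. Ochiai, {\em Characterizations of complex
projective spaces and hyperquadrics}, J. Math. Kyoto Univ. {\bf 13} (1973),
31--47.

\bibitem{Ko} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties},
Springer, 1996.

\bibitem{LT} J. Li and G. Tian, {\em Comparison of algebraic and symplectic
Gromov-Witten invariants}, Asian J. Math. {\bf 3} (1999), 689--728.

\bibitem{Li} Q. Li, {\em Fano deformation rigidity of rational homogeneous
spaces of submaximal Picard numbers}, arXiv:1812.04173.

\bibitem{Oc} G. Occhetta, {\em A characterization of products of projective
spaces}, Canad. Math. Bull. {\bf 49} (2006), 270--280.

\bibitem{Ta} N. Tanaka, {\em On differential systems, graded Lie algebras and
pseudo-groups}, J. Math. Kyoto Univ. {\bf 10} (1970), 1--82.

\bibitem{Wa} K. Watanabe, {\em Odd-degree rigidity and a numerical
characterization of complete flag varieties}, arXiv:2610.41237.

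\bibitem{WW} A. Weber and J. A. Wi\'sniewski, {\em On rigidity of flag
varieties}, arXiv:1606.02670.

\bibitem{Wi1} J. A. Wi\'sniewski, {\em On a conjecture of Mukai}, Manuscripta
Math. {\bf 68} (1990), 135--141.

\bibitem{Wi2} J. A. Wi\'sniewski, {\em On contractions of extremal rays of Fano
manifolds}, J. Reine Angew. Math. {\bf 417} (1991), 141--157.

\end{thebibliography}

\end{document}
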